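\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\newcommand{\Qd}{\mathbb{Q}}
\newcommand{\Zd}{\mathbb{Z}}
\newcommand{\Fd}{\mathbb{F}}
\newcommand{\Rd}{\mathbb{R}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Um}{\mathfrak{U}}
\newcommand{\Xm}{\mathfrak{X}}
\newcommand{\Ym}{\mathfrak{Y}}
\newcommand{\df}{\mathrm{d}}

\begin{document}

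\title[Integral points on spherical threefolds]
{Integral points on polarized spherical threefolds:\\ a short elementary count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Derenthal and Wilsch counted the integral points of bounded height on a family
  of spherical log Fano threefolds, for every ample polarization. We give a short
  elementary proof of their theorem, including the error term and the geometric
  form of the leading constant. Both boundary divisors are handled together, and
  the appeal to harmonic analysis on vector groups is removed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In how many ways can a column of two coprime integers be completed to a matrix of
given determinant and bounded size? The completions form an arithmetic
progression, so the answer is the length of an interval, up to a bounded error.
Summing these lengths counts integral points on
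\[
  X'=\{ad-bc=z^{n+1}\}\subset\Pd_\Qd(1,n,1,n,1),\qquad n\ge 2,
\]
and on its desingularization $X$, the blow-up along $V(a,c,z)$. Both threefolds
are spherical under $\mathrm{SL}_2\times\Gm$.

Rational points on $X'$ were counted by Derenthal and Gagliardi~\cite{DG18}, in the
setting of Manin's program~\cite{FMT89} and its extension to arbitrary
polarizations by Batyrev and Tschinkel~\cite{BT98}. Derenthal and
Wilsch~\cite{DW25} then counted integral points on $X$, confirming a conjecture of
Santens~\cite{San23} for this family and extending its leading constant by means
of Iitaka fibrations. To our knowledge, theirs is the only proof so far. The
purpose of this article is to give a simpler one.

\subsection{The expected formula}

Let $\Xm$ be the integral model of $X$ recalled in Section~\ref{sec:torsor}, let
$D_w$ be the exceptional divisor, and let $D_z$ be the strict transform of $V(z)$.
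The invariant boundaries that make $X$ log Fano are $D=D_w$ and $D=D_w+D_z$. Fix
one of them and an ample $\Qd$-divisor class $L$, with the height $H$ of
Section~\ref{sec:heights}. Put $\Xc=(\Xm,D,L)$, $\Um=\Xm\setminus\overline D$, and
\[
  N(B)=\#\{x\in\Um(\Zd)\mid H(x)\le B\}.
\]

Let $a(\Xc)$ be the least real number for which the adjoint class
$E=K_X+D+a(\Xc)L$ lies in the effective cone, and let $b(\Xc)$ be the codimension
of the smallest face containing $E$. The Iitaka fibration of $E$ is a morphism
$X\to\Pd^k$, with $k=0$ if $E$ is rigid and $k=2$ otherwise. Each fiber $\Xc_t$
has an effective cone constant $\alpha(\Xc_t)$ and an adelic Tamagawa volume
$\tau(\Xc_t)$, whose definitions are recalled in Section~\ref{sec:constants}.

\subsection{The theorem and its proof}

\begin{theorem}[{\cite[Thm.~1.3]{DW25}}]\label{thm:main}
  For every such $\Xc$ and all $B\ge2$,
  \[
    N(B)=c(\Xc)B^{a(\Xc)}(\log B)^{b(\Xc)-1}\bigl(1+O_\Xc(1/\log B)\bigr),
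  \]
  where
  \[
    c(\Xc)=\sum_{t\in\Pd^k(\Qd)}\frac{\alpha(\Xc_t)}{a(\Xc)}\,\tau(\Xc_t)
  \]
  is finite and positive. If $b(\Xc)=1$, the error term saves a power of $B$.
\end{theorem}

We begin as Derenthal and Wilsch do~\cite[Lem.~4.1]{DW25}, by counting the pairs
$(b,d)$ for fixed $(a,c,z)$. Three observations shorten the rest.

First, a rotation lets us assume $-a<c\le a$. The height condition then involves
$c$ only through one linear inequality, and it is monotone in $|z|$.

Second, this inequality gives an estimate on each fiber that can be summed without
losing a logarithm. One argument (Proposition~\ref{prop:moving}) therefore covers
the moving and the log anticanonical cases. The corresponding estimate
\cite[Lem.~4.3]{DW25} does lose a logarithm for $D=D_w$. There, the log
anticanonical case for this boundary is quoted from Chambert-Loir and
Tschinkel~\cite{CLT12}, whose proof rests on adelic harmonic analysis. That
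theorem is used again in~\cite{DW25} to identify the constants of the fibers; we
compute them directly.

Third, in the remaining case we sum over $a$ last, and under the integral sign
(Proposition~\ref{prop:rigid}). By homogeneity, this sum is a mean value of
Euler's function, and its main term is the Tamagawa density itself. No M\"obius
variable is carried through the argument, no region near the origin is removed and
restored, and no volume has to be converted into a Tamagawa number afterwards;
compare \cite[Prop.~4.5, Lem.~4.6, Lem.~4.7]{DW25}.

The individual tools are classical. Comparing sums with integrals along one
coordinate at a time is the method of Davenport~\cite{Dav51}, and bounding a
minimum by a weighted geometric mean is routine in the torsor method. Sums over
Iitaka fibers appear for rational points in~\cite{BT98,DG18} and, recently, in
work of Colpo, Derenthal, and Hwang~\cite{CDH26}. The general results of
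Takloo-Bighash, Tanimoto, and Tschinkel~\cite{TTT26} on equivariant
compactifications also concern rational points. From~\cite{DW25} we take only the
setting and the definitions.

\section{The spherical threefolds}

\subsection{Torsor coordinates}\label{sec:torsor}

As in \cite[\S\,2]{DG18} and \cite[\S\,2.1]{DW25}, the model $\Xm$ is the quotient
of
\[
  \{ad-bc=z^{n+1}w\}\setminus\bigl(V(a,c,z)\cup V(b,d,w)\bigr)\subset\Ad^6_\Zd
\]
by $\Gm^2$, acting with weight $(1,0)$ on $a,c,z$, weight $(n,1)$ on $b,d$, and
weight $(0,1)$ on $w$. We have $D_z=V(z)$ and $D_w=V(w)$. The equation is linear
in $(b,d,w)$, and its coefficients have no common zero. Hence
\[
  \pi\colon\Xm\to\Pd^2_\Zd,\qquad(a:b:c:d:z:w)\mapsto(a:c:z)
\]
is a $\Pd^1$-bundle. In particular, $\Xm$ is smooth over $\Zd$, and the weights
identify $\Pic X$ with $\Zd^2$. Adjunction gives $-K_X=(n+2,2)$.

The divisor $D_z$ is pulled back from $\Pd^2$ and $D_w$ is exceptional, so neither
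is big. Their classes $(1,0)$ and $(0,1)$ therefore span the effective cone. The
classes $(1,0)$ and $(n,1)$ are pulled back from ample classes on $\Pd^2$ and $X'$.
They are nef but not ample, so they span the nef cone.

\subsection{The two boundaries}

To treat both boundaries at once, define an integer $\kappa$, a set
$Z\subset\Zd$, and a measure $\nu$ on $\Rd$ by
\[
  (\kappa,Z,\nu)=
  \begin{cases}
    (2,\ \Zd,\ \text{Lebesgue measure})&\text{if }D=D_w,\\
    (1,\ \{\pm1\},\ \text{mass $2$ at the origin})&\text{if }D=D_w+D_z.
  \end{cases}
\]
Then $D=V(z^{2-\kappa}w)$ and $-K_X-D=(n+\kappa,1)$, and $\Pic(X\setminus D)$ has
rank $\kappa-1$. Dilation by $r$ multiplies $\nu$ by $|r|^{\kappa-1}$.

\subsection{Polarizations and heights}\label{sec:heights}

Write $L=l_1(1,0)+l_2(n,1)$ with $l_1,l_2\in\Qd_{>0}$. At each place $v$, put
\[
  H_v=M_v^{l_1}\max\{|b|_v,|d|_v,M_v^n|w|_v\}^{l_2},
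  \qquad M_v=\max\{|a|_v,|c|_v,|z|_v\}.
\]
A section $f$ of a multiple $rL$ has norm $\|f\|_v=|f|_v/H_v^r$. On $\Zd_p$-points
of the torsor, $H_p=1$. Thus the height of a point with coprime integral
coordinates is $H=H_\infty$, which is the height of~\cite[\S\,2.4]{DW25}. It is
invariant under the automorphism
\begin{equation}\label{eq:rotation}
  (a,b,c,d,z,w)\mapsto(c,d,-a,-b,z,w)
\end{equation}
of order four.

Replacing $L$ by $rL$ replaces $H$ by $H^r$ and $a(\Xc)$ by $a(\Xc)/r$. By the
definitions in Section~\ref{sec:constants}, it leaves the Tamagawa volumes
unchanged and multiplies the $\alpha$-constants by $r^{-b(\Xc)}$. The main term in
Theorem~\ref{thm:main} is thus unchanged if $B$ is also replaced by $B^r$. From
now on, we assume $l_2=1$ and write
\[
  \lambda=l_1,\qquad L=(n+\lambda,1),\qquad s=\frac{n+\kappa}{n+\lambda}.
\]
Since the effective cone is the first quadrant, the invariants are as follows.
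\[
  \begin{array}{c|cccc}
    &a(\Xc)&E&b(\Xc)&\text{Iitaka fibration}\\ \hline
    \lambda>\kappa&1&(\lambda-\kappa,0)&1&\pi\\
    \lambda=\kappa&1&0&2&\text{constant}\\
    \lambda<\kappa&s&(s-1)D_w&1&\text{constant}
  \end{array}
\]

\section{The expected constants}\label{sec:constants}

We recall the constructions of \cite{CLT10,San23} in the form used in
\cite[\S\,3]{DW25}. Let $\Yc=(\Ym,\Delta,L)$, with generic fiber $Y$, be $\Xc$ if
$\lambda\le\kappa$, and a fiber of $\pi$ if $\lambda>\kappa$. A fiber that has no
points in $\Um(\Zd_p)$ for some $p$ is given the constant $0$. In all other cases,
the adjoint divisor $F$ of $\Yc$ is rigid and supported on $\Delta$.

A nonzero rational top form $\eta$ on $Y$ gives a rational section
$\eta^{-1}1_\Delta^{-1}1_F$ of the metrized $\Qd$-line bundle
$-K_Y-\Delta+F=a(\Yc)L$. The measures
\[
  \df\tau_v=\|\eta^{-1}1_\Delta^{-1}1_F\|_v\,|\eta|_v
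\]
do not depend on $\eta$. For a prime $p$, set
\[
  \omega_p=(1-1/p)^{\rk\Pic(Y\setminus\Delta)}\,
  \tau_p\bigl((\Ym\setminus\overline\Delta)(\Zd_p)\bigr).
\]
At the real place, consider the $r\ge0$ components of $\Delta$ outside the support
$|F|$. In local coordinates $(x,y)$ in which they are cut out by $x_1,\dots,x_r$,
write $\df\tau_\infty=f(x,y)\,\df x\,\df y/|x_1\cdots x_r|$. The residue measure
on their intersection is $2^rf(0,y)\,\df y$, and $\omega_\infty$ is its total
mass. Finally,
\[
  \tau(\Yc)=\omega_\infty\prod_p\omega_p,\qquad
  \alpha(\Yc)=\frac1{(b(\Yc)-1)!}
  \int_{\Eff(Y\setminus|F|)^\vee}e^{-\langle L,\xi\rangle}\,\df\xi,
\]
where the lattice dual to $\Pic(Y\setminus|F|)$ has covolume $1$.

\subsection{Rigid adjoint divisors}

The chart $a=w=1$ of $\Xm$ is $\Ad^3_\Zd$, with coordinates $(b,c,z)$. On its real
points, put
\[
  h(b,c,z)=H(1,b,c,bc+z^{n+1},z,1)\ge1,
\]
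and let $\rho$ be the measure $\df b\,\df c\,\df\nu(z)$ restricted to $|c|\le1$.

\begin{lemma}\label{lem:rigid-constant}
  We have
  \[
    c(\Xc)=\frac{16\kappa}{(n+\kappa)\zeta(2)}\quad\text{if }\lambda=\kappa,
    \qquad
    c(\Xc)=\frac{2}{(n+\kappa)\zeta(2)}\int h^{-s}\,\df\rho
    \quad\text{if }\lambda<\kappa.
  \]
\end{lemma}

\begin{proof}
  The cone defining $\alpha(\Xc)$ is $\Rd_{\ge0}^2$ with $L=(n+\lambda,1)$ if
  $\lambda=\kappa$, and $\Rd_{\ge0}$ with $L=n+\lambda$ if $\lambda<\kappa$. In
  both cases, $\alpha(\Xc)=1/(n+\lambda)$, so $\alpha(\Xc)/a(\Xc)=1/(n+\kappa)$.

  The form $\eta=\df b\wedge\df c\wedge\df z$ generates the canonical bundle on
  the chart. The complement of the chart consists of the prime divisors $V(a)$ and
  $V(w)$ of $\Xm$. Comparing classes, we see that the divisor of $\eta$ on $\Xm$
  is $-(n+2)V(a)-2V(w)$. Therefore
  \begin{equation}\label{eq:tau}
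    \df\tau_v=|a|_v^{n+2}\,|z|_v^{\kappa-2}\,|w|_v^{s}\,H_v^{-s}\,|\eta|_v.
  \end{equation}

  On $\Um(\Zd_p)$, this is $|a^{n+2}w^2\eta|_p$, the measure defined by local
  generators of the canonical bundle of the smooth scheme $\Um$. By Hensel's
  lemma, each residue class modulo $p$ has mass $p^{-3}$. To count $\Um(\Fd_p)$,
  set $w=1$. There are $p^2-1$ choices of $(a,c)\neq(0,0)$, then $p$ or $p-1$
  choices of $z$ according as $\kappa$ is $2$ or $1$, and then $p$ choices of
  $(b,d)$. Dividing by $p-1$ for the remaining torus action gives $p^3+p^2$ or
  $p^3-p$ points, respectively. In both cases $\omega_p=1-p^{-2}$, so
  $\prod_p\omega_p=1/\zeta(2)$.

  On the chart, \eqref{eq:tau} reads
  $\df\tau_\infty=h^{-s}|z|^{\kappa-2}\,\df b\,\df c\,\df z$. After taking the
  residue along $D_z$ if $\kappa=1$, we obtain for both boundaries the measure
  \begin{equation}\label{eq:real}
    h^{-s}\,\df b\,\df c\,\df\nu(z).
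  \end{equation}
  If $\lambda<\kappa$, its mass is $\omega_\infty$. The
  rotation~\eqref{eq:rotation} acts on the chart by
  \[
    (b,c,z)\mapsto\bigl((bc+z^{n+1})/c^n,\,-1/c,\,z/c\bigr).
  \]
  This multiplies $h$ by $|c|^{-n-\lambda}$ and $\df b\,\df c\,\df\nu(z)$ by
  $|c|^{-n-\kappa}$, so it preserves~\eqref{eq:real}. As it exchanges $0<|c|<1$
  and $|c|>1$, we get $\omega_\infty=2\int h^{-s}\,\df\rho$.

  If $\lambda=\kappa$, then $s=1$, and we must also take the residue along $D_w$,
  which has the local equation $1/b$. With $m=\max\{1,|c|\}$, the quotient $h/|b|$
  tends to $m\max\{m,|z|\}^\kappa$ as $|b|\to\infty$. Hence
  \[
    \omega_\infty=2\iint\frac{\df\nu(z)\,\df c}{m\max\{m,|z|\}^\kappa}
    =2\int_\Rd\frac{2\kappa}{m^2}\,\df c=16\kappa.\qedhere
  \]
\end{proof}

\subsection{Moving adjoint divisors}

\begin{lemma}\label{lem:fiber-constant}
  Let $\lambda>\kappa$, and let $t=(a:c:z)$ with coprime integers $a,c,z$. If
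  $\gcd(a,c)=1$ and $z\in Z$, then $\Xc_t$ is adjoint rigid with
  $a(\Xc_t)=b(\Xc_t)=\alpha(\Xc_t)=1$, and
  \begin{equation}\label{eq:fiber-constant}
    \tau(\Xc_t)=\frac{2}{\max\{|a|,|c|\}\max\{|a|,|c|,|z|\}^\lambda}.
  \end{equation}
  All other fibers contribute $0$ to $c(\Xc)$.
\end{lemma}

\begin{proof}
  If a prime $p$ divides $a$ and $c$, the torsor equation forces $p\mid w$, so the
  fiber has no point in $\Um(\Zd_p)$. The same is true if $\kappa=1$ and
  $p\mid z$. Otherwise, choose integers with $ad_0-b_0c=z^{n+1}$. Then
  \[
    (u:w)\mapsto(a:b_0w+au:c:d_0w+cu:z:w)
  \]
  identifies the fiber with $\Pd^1_\Zd$ and its boundary with $w=0$. The class $L$
  has degree $1$ on it, so the adjoint divisor is zero and
  $a(\Xc_t)=b(\Xc_t)=\alpha(\Xc_t)=1$. On the line $w=1$, we have
  $\df\tau_v=\df u/H_v$. Thus $\omega_p=1$ for all $p$, and
  $\omega_\infty=2\lim_{u\to\infty}|u|/H$, which is~\eqref{eq:fiber-constant}.
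\end{proof}

\begin{remark}
  The substitution $w_0=1/b$ turns \eqref{eq:real} and its residue into the
  measures written out in \cite[\S\,3.1]{DW25}. The
  value~\eqref{eq:fiber-constant} equals the integral \cite[(4.4)]{DW25}. The
  evaluation of that integral in \cite[(4.8)]{DW25} omits the factor $2$, which
  does not affect the theorem.
\end{remark}

\section{Counting}

Let $B\ge1$ and $P=B^{1/(n+\lambda)}$, so that $B^s=P^{n+\kappa}$. Implied
constants may depend on $n$, $\lambda$, and the parameter $\delta$ below.

A point of $\Um(\Zd)$ has four integral representatives on the torsor, two of them
with $w=1$. If $ad-bc=z^{n+1}$, the condition $\gcd(a,c,z)=1$ is equivalent to
$\gcd(a,c)=1$. So $2N(B)$ counts the integral solutions of this equation with
$\gcd(a,c)=1$, $z\in Z$, and $H\le B$. Exactly one of the four images of such a
solution under the powers of~\eqref{eq:rotation} has $(a,c,z)$ in
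\[
  T=\{(a,c,z)\in\Zd^2\times Z\mid -a<c\le a,\ \gcd(a,c)=1\}.
\]
Hence
\begin{equation}\label{eq:N}
  N(B)=2\sum_{t\in T}N_t(B),
\end{equation}
where $N_t(B)$ is the number of pairs $(b,d)$ that complete $t=(a,c,z)$ to such a
solution. For each $a\ge1$, there are $2\varphi(a)$ values of $c$ in $T$.
Throughout, we write
\[
  M=\max\{a,|z|\},\qquad R=BM^{-\lambda}.
\]
Neither quantity depends on $c$.

\subsection{The first summation}

For real $a>0$, $|c|\le a$, and $z$, put
\[
  V(a,c,z)=\frac1a\vol\bigl\{b\in\Rd\bigm|
  H\bigl(a,b,c,(bc+z^{n+1})/a,z,1\bigr)\le B\bigr\}.
\]

\begin{lemma}\label{lem:fiber}
  If $M>P$, then $V$ and $N_t(B)$ vanish. If $M\le P$, then $N_t(B)=V(t)+O(1)$ for
  $t\in T$, and
  \begin{gather}
    V(a,c,z)=\frac1a\vol\{b\in[-R,R]\mid bc+|z|^{n+1}\le aR\},\label{eq:V}\\
    0\le\frac{2R}a-V(a,c,z)\le
    2\min\Bigl\{\frac Ra,\frac{|z|^{n+1}}{a^2}\Bigr\}.\label{eq:sandwich}
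  \end{gather}
  In particular, $V$ is a nonincreasing function of $|z|$.
\end{lemma}

\begin{proof}
  The height condition says that $M\le P$, $|b|\le R$, and $|bc+z^{n+1}|\le aR$.
  It thus confines $b$ to an interval of length $aV$. For $t\in T$, the number
  $d=(bc+z^{n+1})/a$ is integral for exactly one class of integers $b$ modulo $a$,
  so $N_t(B)=V(t)+O(1)$.

  Changing the sign of $b$ if necessary, we may replace $z^{n+1}$ by $|z|^{n+1}$.
  The inequality $bc+|z|^{n+1}\ge-aR$ then follows from $|bc|\le aR$, which
  proves~\eqref{eq:V}. The set in~\eqref{eq:V} contains every $b$ with
  $|b|\le R-|z|^{n+1}/a$. Together with $0\le V\le 2R/a$, this
  gives~\eqref{eq:sandwich}. Finally, the set shrinks as $|z|$ grows, since $R$
  does not increase.
\end{proof}

We also need the mean value of Euler's function, in a form that remains valid for
$y<1$.

\begin{lemma}\label{lem:totient}
  For fixed $j\ge1$ and $0<\delta<1$, and all $y>0$,
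  \[
    \Phi_j(y):=\sum_{1\le a\le y}\varphi(a)a^{j-2}
    =\frac{y^j}{j\zeta(2)}+O(y^{j-\delta}).
  \]
\end{lemma}

\begin{proof}
  The difference $\sum_{1\le f\le x}f^{j-1}-x^j/j$ is $O(x^{j-1})$ for $x\ge1$ and
  $O(x^j)$ for $x<1$, hence $O(x^{j-\delta})$ for all $x>0$. Insert this into
  $\Phi_j(y)=\sum_{e\ge1}\mu(e)e^{j-2}\sum_{f\le y/e}f^{j-1}$, and note that
  $\sum_e e^{\delta-2}$ converges.
\end{proof}

\subsection{Moving or trivial adjoint divisors: summing over the fibers}

\begin{prop}\label{prop:moving}
  If $\lambda>\kappa$, then $c(\Xc)$ is finite and $N(B)=c(\Xc)B+O(B^s)$. If
  $\lambda=\kappa$, then $N(B)=c(\Xc)B\log B+O(B)$.
\end{prop}

\begin{proof}
  Let $t\in T$ with $M\le P$. Then $R\ge M^n\ge a$, so both $R/a$ and
  $M^{n+1}/a^2$ are at least $1$. With $\theta=\lambda/(n+1+\lambda)\in(0,1)$,
  Lemma~\ref{lem:fiber} gives
  \[
    N_t(B)-\frac{2R}a
    \ll\min\Bigl\{\frac{B}{aM^\lambda},\frac{M^{n+1}}{a^2}\Bigr\}
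    \le\Bigl(\frac B{aM^\lambda}\Bigr)^{1-\theta}
       \Bigl(\frac{M^{n+1}}{a^2}\Bigr)^{\theta}
    =\frac{P^{n+\theta}}{a^{1+\theta}}.
  \]
  For each $a\le P$, there are $O(aP^{\kappa-1})$ pairs $(c,z)$, so these errors
  add up to $O(P^{n+\kappa})$. By~\eqref{eq:N},
  \[
    N(B)=B\,S(P)+O(P^{n+\kappa}),\qquad
    S(P)=\sum_{t\in T,\ M\le P}\frac4{aM^\lambda}.
  \]
  Without the weight $M^{-\lambda}$, this sum factors: for $y\ge1$,
  Lemma~\ref{lem:totient} gives
  \[
    A(y):=\sum_{t\in T,\ M\le y}\frac4a
    =8\,\Phi_1(y)\cdot\#\{z\in Z\mid|z|\le y\}
    =\frac{16}{\zeta(2)}y^\kappa+O(y^{\kappa-1/2}).
  \]
  By partial summation,
  $S(P)=A(P)P^{-\lambda}+\lambda\int_1^PA(y)y^{-\lambda-1}\,\df y$.

  If $\lambda=\kappa$, this is $16\kappa\zeta(2)^{-1}\log P+O(1)$, which equals
  $c(\Xc)\log B+O(1)$ by Lemma~\ref{lem:rigid-constant}.

  If $\lambda>\kappa$, the series $S(\infty)$ converges, and
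  $S(P)=S(\infty)+O(P^{\kappa-\lambda})$. Moreover, $S(\infty)=c(\Xc)$ by
  Lemma~\ref{lem:fiber-constant}: each point of $\Pd^2(\Qd)$ has two primitive
  representatives and $T$ is a fundamental domain for a group of order four, so
  $c(\Xc)$ is twice the sum of~\eqref{eq:fiber-constant} over $T$. It remains to
  note that $BP^{\kappa-\lambda}=P^{n+\kappa}=B^s$.
\end{proof}

\subsection{Nonzero rigid adjoint divisors: summing under the integral}

\begin{prop}\label{prop:rigid}
  If $\lambda<\kappa$, then $c(\Xc)$ is finite, and
  \[
    N(B)=c(\Xc)P^{n+\kappa}+O(P^{n+\kappa-\delta})
  \]
  for every $\delta$ with $0<\delta<\min\{1,\kappa-\lambda\}$.
\end{prop}

\begin{proof}
  Put $Q=P^{n+\kappa-\delta}$. Since $\lambda<\kappa-\delta$, we have
  \begin{equation}\label{eq:R}
    R=P^n(P/M)^\lambda\le QM^{\delta-\kappa}\qquad\text{for }M\le P.
  \end{equation}
  There are $O(P^{\kappa+1})$ triples $t\in T$ with $M\le P$, so \eqref{eq:N} and
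  Lemma~\ref{lem:fiber} give $N(B)=2\sum_{t\in T}V(t)+O(Q)$. Fix a positive
  integer $a\le P$, and let $\sigma_0(a)$ be its number of divisors.

  \emph{Summation over $c$.} By M\"obius inversion, an interval of length $\ell$
  contains $\ell\varphi(a)/a+O(\sigma_0(a))$ integers coprime to $a$. Apply this
  to the interval of those $c\in(-a,a]$ that satisfy the linear inequality
  in~\eqref{eq:V} for given $b$ and $z$, and integrate against $\df b/a$ over
  $[-R,R]$. With~\eqref{eq:R}, this yields
  \[
    \sum_{\substack{-a<c\le a\\ \gcd(a,c)=1}}V(a,c,z)
    =\frac{\varphi(a)}a\int_{-a}^aV(a,c,z)\,\df c
    +O\Bigl(\frac{\sigma_0(a)}aQM^{\delta-\kappa}\Bigr),
  \]
  which holds trivially for $M>P$ as well. Since
  $\sum_{z\in Z}M^{\delta-\kappa}\ll a^{\delta-1}$, the errors for all $z\in Z$
  add up to $O(Q\sigma_0(a)a^{\delta-2})$.

  \emph{Summation over $z$.} For $|c|\le a$, we have
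  \[
    \sum_{z\in Z}V(a,c,z)=\int V(a,c,z)\,\df\nu(z)+O(Qa^{\delta-3}).
  \]
  Indeed, if $\kappa=2$, monotonicity in $|z|$ bounds the difference by
  $V(a,c,0)$, which is at most $2Qa^{\delta-3}$ by~\eqref{eq:sandwich}
  and~\eqref{eq:R}. If $\kappa=1$, the difference is $2V(a,c,1)-2V(a,c,0)$. This
  is $O(a^{-2})$ by~\eqref{eq:sandwich}, and $a^{-2}\le Qa^{\delta-3}$ as
  $a\le P$. After integration over $c$, the error is $O(Qa^{\delta-2})$.

  \emph{Summation over $a$.} The substitution $(b,c,z)\mapsto(a^nb,ac,az)$ turns
  the height in the definition of $V$ into $a^{n+\lambda}h(b,c,z)$. Hence
  \[
    \int_{-a}^a\int V(a,c,z)\,\df\nu(z)\,\df c
    =a^{n+\kappa-1}\rho\bigl(\{a\le Ph^{-1/(n+\lambda)}\}\bigr),
  \]
  and both sides vanish for $a>P$. As $\sum_a\sigma_0(a)a^{\delta-2}$ converges,
  summing over $a$ gives
  \[
    N(B)=2\int\Phi_{n+\kappa}\bigl(Ph^{-1/(n+\lambda)}\bigr)\,\df\rho+O(Q).
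  \]
  By Lemma~\ref{lem:totient}, with $s'=(n+\kappa-\delta)/(n+\lambda)$,
  \[
    N(B)=\frac{2P^{n+\kappa}}{(n+\kappa)\zeta(2)}\int h^{-s}\,\df\rho
    +O\Bigl(Q+Q\int h^{-s'}\,\df\rho\Bigr).
  \]
  The main term is $c(\Xc)P^{n+\kappa}$ by Lemma~\ref{lem:rigid-constant}.

  It remains to see that both integrals are finite. With $m=\max\{1,|z|\}$, we
  have $h\ge m^\lambda\max\{|b|,m^n\}$. Since $s'>1$,
  \[
    \int_\Rd h^{-s'}\,\df b\ll m^{n-(n+\lambda)s'}=m^{\delta-\kappa},
  \]
  which is $\nu$-integrable because $\delta<1$. Finally, $h^{-s}\le h^{-s'}$.
\end{proof}

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The constant $c(\Xc)$ is positive by Lemmas~\ref{lem:rigid-constant}
  and~\ref{lem:fiber-constant}. For $l_2=1$ and all $B>1$,
  Propositions~\ref{prop:moving} and~\ref{prop:rigid} give the asserted main term,
  with the exponents listed in Section~\ref{sec:heights}. The relative error is
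  \[
    O(P^{\kappa-\lambda})\ \text{ if }\lambda>\kappa,\qquad
    O(1/\log B)\ \text{ if }\lambda=\kappa,\qquad
    O(P^{-\delta})\ \text{ if }\lambda<\kappa.
  \]
  For general $l_2$, apply this to $L/l_2$ and $B^{1/l_2}$, as explained in
  Section~\ref{sec:heights}.
\end{proof}

\begin{thebibliography}{CDH26}

\bibitem[BT98]{BT98}
V.~V. Batyrev and Yu. Tschinkel,
\emph{Tamagawa numbers of polarized algebraic varieties},
Ast\'erisque \textbf{251} (1998), 299--340.

\bibitem[CLT10]{CLT10}
A. Chambert-Loir and Yu. Tschinkel,
\emph{Igusa integrals and volume asymptotics in analytic and adelic geometry},
Confluentes Math. \textbf{2} (2010), 351--429.

\bibitem[CLT12]{CLT12}
A. Chambert-Loir and Yu. Tschinkel,
\emph{Integral points of bounded height on partial equivariant compactifications
of vector groups}, Duke Math. J. \textbf{161} (2012), 2799--2836.

\bibitem[CDH26]{CDH26}
D. Colpo, U. Derenthal, and D. Hwang,
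\emph{Rational points of bounded height on a del Pezzo surface of degree one},
arXiv:2612.22699 (2026).

\bibitem[Dav51]{Dav51}
H. Davenport, \emph{On a principle of Lipschitz},
J. London Math. Soc. \textbf{26} (1951), 179--183.

\bibitem[DG18]{DG18}
U. Derenthal and G. Gagliardi,
\emph{Manin's conjecture for certain spherical threefolds},
Adv. Math. \textbf{337} (2018), 39--82.

\bibitem[DW25]{DW25}
U. Derenthal and F. Wilsch,
\emph{Iitaka fibrations and integral points: a family of arbitrarily polarized
spherical threefolds}, arXiv:2505.10245 (version of May 15, 2025).

\bibitem[FMT89]{FMT89}
J. Franke, Yu.~I. Manin, and Yu. Tschinkel,
\emph{Rational points of bounded height on Fano varieties},
Invent. Math. \textbf{95} (1989), 421--435.

\bibitem[San23]{San23}
T. Santens, \emph{Manin's conjecture for integral points on toric varieties},
arXiv:2312.13914 (2023).

\bibitem[TTT26]{TTT26}
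R. Takloo-Bighash, S. Tanimoto, and Yu. Tschinkel,
\emph{Manin's conjecture for equivariant compactifications of algebraic groups and
homogeneous spaces}, arXiv:2612.37749 (2026).

\end{thebibliography}

\end{document}
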